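# The Limits of Randomization in Primal-Dual Algorithms: Block Matrices, Finite Sums and Non-Separable Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic primal-dual hybrid gradient algorithm (SPDHG) saves work by applying one block of a linear operator at a time. We ask whether finer sampling can save more. Suppose the operator is split into $m$ pieces of condition number $\kappa$, and $k$ pieces meet at each separable block of variables. In three basic settings we prove that every randomized algorithm needs of order $m\sqrt{k\kappa}\,\log(1/\varepsilon)$ applications of pieces, which matches known algorithms. Earlier lower bounds lack the factor $\sqrt k$. It follows that sampling both primal and dual blocks of a block matrix cannot improve on SPDHG, that variance reduction is optimal for finite-sum saddle point problems with individually smooth components, and that without separability no sampling improves on the deterministic method. Up to a logarithm, the lower bound holds for every sparsity pattern.

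## 1. Introduction

The primal-dual hybrid gradient algorithm (PDHG) [8] minimizes $g(x)+f(Ax)$ using proximal operators and products with $A$ and $A^*$. Suppose $A$ consists of $n$ row blocks of norm at most $L$, the functions $g$ and $f^*$ are strongly convex with constants $\mu_g,\mu_f$, and $\kappa=L^2/(\mu_g\mu_f)\ge1$. Then PDHG uses up to $n^{3/2}\sqrt\kappa\log(1/\varepsilon)$ block products. Chambolle, Ehrhardt, Richtárik and Schönlieb [7] showed that if $f$ is separable over the blocks, SPDHG needs only $O(n\sqrt\kappa\log(1/\varepsilon))$.

This raises a general question: how much can be gained by splitting the operator and sampling the pieces? One may cut $A$ into both rows and columns, write it as a sum, or sample rows although $f$ is not separable. In each case there has been a polynomial gap between upper and lower bounds. We close these gaps. The table omits constants and the factor $\sqrt\kappa\log(1/\varepsilon)$, and assumes that $\kappa$ exceeds an absolute constant.

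| Splitting | Bound from chain constructions | Optimal complexity | Attained by |
|---|---|---|---|
| $n\times p$ blocks, $n\ge p$, $f$ and $g$ separable | $np$ | $np^{3/2}$ | SPDHG |
| sum of $m$ operators | $m$ | $m^{3/2}$ | variance reduction |
| $n$ rows, $f$ separable over groups of $k$ | $n$ | $n\sqrt k$ | SPDHG on groups |
| $n$ rows, $f$ not separable | $n$ | $n^{3/2}$ | PDHG |

The usual hard instances are chains in which each link belongs to one piece. Ours behave like trees. The $k$ pieces at a vertex act in orthogonal directions, so together they couple with strength $\sqrt{k\kappa}$. The solution is spread over all walks in the tree, and an algorithm sees only those walks that are subsequences of its list of queries.

**Related Work.** Doubly stochastic methods appear in [20, 21], and sparsity is exploited in [1]. The recent multiblock bounds of [15] contain the square root of a dependency parameter, with matching lower bounds for disjoint pairs of blocks. Variance reduction for saddle point problems is developed in [2, 17]. Han, Xie and Zhang [12] proved it optimal under mean-square smoothness, but their bound for individually smooth components is smaller by a factor $\sqrt m$. Diakonikolas [11] records this gap as open. Coordinate methods with a non-separable regularizer are studied in [13]. In the worst case their bounds do not improve on full gradient methods.

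Our proofs use several known ideas. The scalar recursion is the classical chain [16, 22], and direct sums of chains give the lower bounds of [14, 19]. Conditioning a Gaussian matrix on adaptive products goes back to [3, 4]. Query lower bounds for a single random matrix appear in [5, 6, 9]. Our path space is a version of Voiculescu's Fock space model [18]. The new ingredients are the reduction of adaptive queries to many matrices to a subsequence problem, the solution of that problem on arbitrary graphs, and the non-separable instance.

All our bounds count operator applications in high dimension. They do not bound arithmetic time for a matrix whose entries can be read.

### 1.1. Contributions

**Block Matrices.** SPDHG is optimal even among algorithms that may apply single blocks $A_{ij}$. The hard instances are Gaussian and have polynomial dimension. The lower bound extends to every sparsity pattern at the cost of one logarithm.

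**Finite Sums.** We close the $\sqrt m$ gap for individually smooth components, already for bilinear coupling.

**Separability.** A group of $k$ rows that cannot be separated costs a factor $\sqrt k$. In particular, accelerated block coordinate descent loses its whole worst-case advantage when the regularizer is not separable.

**Arbitrary Algorithms.** We assume nothing about linear spans or the sampling. The algorithm may be adaptive, may know $f$ and $g$ completely, and may compute without limit.

## 2. General Problem

All spaces are Euclidean, of arbitrary finite dimension. We consider

$$
\min_x\max_y\ \Psi(x,y):=\sum_j g_j(x_j)+\sum_e\langle A_ex_{j(e)},y_{i(e)}\rangle-\sum_i f_i^*(y_i). \tag{2.1}
$$

The operators $A_e$ are the *pieces*. The *pattern* is the bipartite multigraph in which edge $e$ joins the primal vertex $j(e)$ to the dual vertex $i(e)$. It is *complete* if every primal vertex is joined to every dual vertex by the same positive number of edges.

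The functions $g_j,f_i^*$ are proper, lower semicontinuous and strongly convex. After rescaling the variables, all strong convexity constants equal 1. An instance is *admissible* if $\|A_e\|^2\le\kappa$ for all $e$ and its saddle point $w^\sharp=(x^\sharp,y^\sharp)$ satisfies $\|w^\sharp\|\le1$.

To study separability we also consider

$$
\min_x\ g(x)+\sum_{\ell=1}^s f_\ell(A_{\ell,1}x,\dots,A_{\ell,k_\ell}x) \tag{2.2}
$$

and its saddle point formulation. Here $g$ and the $f_\ell^*$ are 1-strongly convex, and the pieces are the $n=\sum_\ell k_\ell$ rows. Admissibility means $\|A_{\ell,e}\|^2\le\kappa_\ell$ and $\|w^\sharp\|\le1$. The setting of [7] is $k_\ell=1$. If $s=1$, there is no separability.

## 3. Algorithms

**Definition 3.1.** A *product* is the application of one piece, or its adjoint, to a vector. An *algorithm* knows everything except the pieces. It chooses products adaptively, using measurable rules and internal randomness, and returns a point $\hat w$. The *complexity* $N(\varepsilon)$ is the infimum of the worst-case expected number of products, over algorithms with $\mathbb E\|\hat w-w^\sharp\|^2\le\varepsilon$ on all admissible instances.

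Throughout, $\varepsilon\le1/100$, and $c>0$ denotes an absolute constant.

We use the following upper bound [7, Theorem 6.1 and Section 6.1, with $\rho^2=1/2$]. Suppose the operator of dual block $i$ has squared norm at most $K_i$, and let $q_i=1+\sqrt{1+2K_i}$. Started at zero with serial sampling probabilities proportional to $q_i$, SPDHG satisfies

$$
\mathbb E\|w^{(t)}-w^\sharp\|^2\le2\Big(1-2\big/\textstyle\sum_iq_i\Big)^t\|w^\sharp\|^2 .
$$

An iteration applies the selected block and its adjoint once. If block $i$ consists of $k_i$ pieces, this gives

$$
N(\varepsilon)=O\Big(\sum_ik_i\big(1+\sqrt{K_i}\big)\log(1/\varepsilon)\Big). \tag{3.1}
$$

**Remark 1.** Our lower bounds provide a random instance with the following property. For every algorithm with at most $N$ products, with probability at least $3/4$ the instance is admissible and the squared error is at least some $\varepsilon_N$. This implies $N(\varepsilon_N/4)\ge N/4$. Otherwise we could stop a better algorithm after $N$ products, and two applications of Markov's inequality would bound that probability by $1/2$.

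## 4. Separable Case

**Theorem 4.1.** *Let the pattern of (2.1) contain a sub-pattern $\Gamma$ with $m$ edges and minimum degree at least $k\ge1$. For an integer $N\ge1$, put*

$$
T=\begin{cases}2\lfloor6N/m\rfloor+2&\text{if }\Gamma\text{ is complete},\\ \lceil64(1+2N/m)(3+\log_2(N+1))\rceil&\text{otherwise}.\end{cases}
$$

*There is a random instance, with fixed quadratic functions and independent Gaussian pieces on $\Gamma$, such that the following holds. For every algorithm with at most $N$ products, with probability at least $3/4$ the instance is admissible and*

$$
\|\hat w-w^\sharp\|^2\ge\tfrac13\exp\big(-3T/\sqrt{k\kappa}\big). \tag{4.1}
$$

*The dimensions of the blocks are polynomial in $m,N,1+\kappa$ and the reciprocal of the right-hand side. Consequently,*

$$
N(\varepsilon)+m\ge c\,m\sqrt{k\kappa}\,\log(1/\varepsilon)\qquad\text{if }\Gamma\text{ is complete},
$$

$$
(N(\varepsilon)+m)\log(N(\varepsilon)+2m)\ge c\,m\sqrt{k\kappa}\,\log(1/\varepsilon)\qquad\text{for every }\Gamma .
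$$

**Example 1 (Block matrices).** For $n\times p$ blocks with $n\ge p$ we have $m=np$ and $k=p$. In (3.1) take $k_i=p$ and $K_i=p\kappa$. Once $p\kappa$ exceeds an absolute constant,

$$
N(\varepsilon)=\Theta\big(np^{3/2}\sqrt\kappa\log(1/\varepsilon)\big).
$$

Thus sampling primal as well as dual blocks cannot reduce the order of the worst-case number of products.

**Example 2 (Sparse block matrices).** Suppose there are $n\ge p$ block rows with $d$ nonzero blocks each, in arbitrary positions. Repeatedly delete vertices of degree less than $d/4$. This removes fewer than $(n+p)d/4\le nd/2$ edges, so Theorem 4.1 applies with $m\ge nd/2$ and $k\ge d/4$. When $d\kappa$ is large, the SPDHG bound $O(nd^{3/2}\sqrt\kappa\log(1/\varepsilon))$ is therefore optimal up to a logarithm for every such pattern.

**Example 3 (Finite sums).** Take two vertices joined by $m$ edges, so that $k=m$. After multiplication by $\mu$, the hard instance is the average of the components

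$$
\tfrac\mu2\|x\|^2-\mu\langle b,x\rangle+m\mu\langle A_ex,y\rangle-\tfrac\mu2\|y\|^2 .
$$

Each is $\mu$-strongly convex-concave and $L$-smooth with $L=\mu(1+m\sqrt\kappa)$. Its value and gradient cost two products. When $L/\mu$ exceeds a constant multiple of $\sqrt m$, every algorithm therefore needs

$$
\Omega\big(\sqrt m\,(L/\mu)\log(1/\varepsilon)\big)
$$

component gradients. This matches the upper bound $O((m+\sqrt m\,L/\mu)\log(1/\varepsilon))$ of [2]. Unlike [12], we do not allow proximal queries to the components.

The proof of the theorem rests on two lemmas, both proved in the appendix. The first describes what adaptive products reveal about a family of Gaussian matrices.

A *Gaussian network* is a finite multigraph without loops, with a space $H_v$ of dimension at least $D$ and a fixed unit vector $b_v\in H_v$ at each vertex. Each edge gives two arcs $a,\bar a$, where $a$ runs from $a^-$ to $a^+$. The matrix $G_a:H_{a^-}\to H_{a^+}$ has independent $\mathcal N(0,\sigma_a^2)$ entries, and $G_{\bar a}=G_a^*$. Different edges are independent. We assume

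$$
\alpha_a:=\sigma_a\sqrt{\dim H_{a^+}}\in(0,1].
$$

Let $\mathcal P$ be the Hilbert space with orthonormal basis $[r,p]$, where $r\in\{0,1,\dots\}$ and $p$ is a walk in the network. The walk of length zero at $v$ is written $v$. Let $\mathcal P_v$ be spanned by the basis vectors whose walk ends at $v$. Define $S_a:\mathcal P_{a^-}\to\mathcal P_{a^+}$ by $S_a[r,p]=[r,pa]$. These maps are isometries with mutually orthogonal ranges. Our model for $G_a$ is

$$
\hat G_a:=\alpha_aS_a+\alpha_{\bar a}S_{\bar a}^*.
$$

**Lemma 4.2.** *Consider a randomized adaptive procedure with at most $M<D$ steps. In each step it names a vector $q\in H_v$. It may also submit $q$ to an arc $a$ leaving $v$ and receive $G_aq$. From the information received, one can construct step by step growing subspaces $K_v\subset H_v$ and a linear isometry $J:K=\bigoplus_vK_v\to\mathcal P$, with $JK_v\subset\mathcal P_v$, such that almost surely:*

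1. *$K$ contains each $b_v$ and all vectors named or received so far, and $Jb_v=[0,v]$.*
2. *$JK$ lies in the span of those $[r,p]$ for which $p$ is a subsequence of the list of arcs queried so far.*
3. *If $Q_a$ is the span of the vectors submitted to $a$, then $S_aJQ_a\subset JK$ and*
$$
\|JG_aq-\hat G_aJq\|\le\delta\|q\|\qquad(q\in Q_a).
$$

*Here $\delta$ is a single random variable with $\mathbb E\delta^2\le8M^3/D$.*

The second lemma says that a short list of queries misses most long walks.

**Lemma 4.3.** *Fix a word of length at most $N$.*

*(a) If $t>6N/m$, then $t$ independent uniform letters from an alphabet of size $m$ form a subsequence of the word with probability at most $1/2$.*

*(b) Let $\Gamma$ and $T$ be as in Theorem 4.1. Start simple random walk on $\Gamma$ at a primal vertex $j$ chosen with probability $\deg(j)/m$. Its first $T$ edges form a subsequence of the word with probability at most $1/2$.*

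We also use the bound

$$
\mathbb P\big(\|G\|>\sqrt r+\sqrt s+t\big)\le\exp(-t^2/2) \tag{4.2}
$$

for a standard Gaussian $r\times s$ matrix [10, Theorem II.13]. Finally, for $\Lambda>0$ we define $\gamma\in(0,1)$ by

$$
\Lambda(1-\gamma^2)=\gamma .
$$

Since $2\sinh\log(1/\gamma)=1/\Lambda$, and since $1/\gamma\le1+1/\Lambda$, we have

$$
\gamma^2\ge\exp(-1/\Lambda),\qquad 1-\gamma^2\ge1/(1+\Lambda). \tag{4.3}
$$

**Proof of Theorem 4.1.** *The instance.* Set all pieces outside $\Gamma$ to zero and ignore the remaining vertices. Degrees refer to $\Gamma$. Make $\Gamma$ a Gaussian network with

$$
\dim H_v=D\deg(v),\qquad\sigma_a^{-2}=D\deg(a^-)\deg(a^+).
$$

Then $\alpha_a^2=1/\deg(a^-)$ is the transition probability of simple random walk. Put $\Lambda=\sqrt{k\kappa}/3$ and $A_e=\Lambda G_a$, where $a$ is the edge $e$ oriented from primal to dual. By (4.2) with $t=\sqrt D$, all $\|G_a\|\le3/\sqrt k$ except with probability $m\exp(-D/2)$. In that case $\|A_e\|^2\le\kappa$.

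Let $b=\sum_j\sqrt{\deg(j)/m}\;b_j$, summed over the primal vertices, and take

$$
g(x)=\tfrac12\|x\|^2-\langle b,x\rangle,\qquad f^*(y)=\tfrac12\|y\|^2 .
$$

Write $G=\sum_aG_a$, and let $\Sigma$ be $+I$ on primal and $-I$ on dual blocks. The saddle point solves

$$
(I+\Lambda\Sigma G)w^\sharp=b .
$$

Since $\Sigma G$ is skew-adjoint, $\|(I+\Lambda\Sigma G)^{-1}\|\le1$.

*The model solution.* Let $\mathbb P(p)$ be the probability of the walk $p$ in Lemma 4.3(b), and put

$$
\hat u_t=\sum_{|p|=t}\sqrt{\mathbb P(p)}\,[0,p].
$$

These vectors are orthonormal. They are primal for even $t$ and dual for odd $t$. The numbers $\alpha_a^2$ sum to one over the arcs leaving any vertex, so

$$
\sum_a\alpha_aS_a\hat u_t=\hat u_{t+1},\qquad\sum_a\hat G_a\hat u_t=\hat u_{t+1}+\hat u_{t-1},\qquad\hat u_{-1}:=0 .
$$

The coefficients $c_t=(-1)^{\lfloor t/2\rfloor}(1-\gamma^2)\gamma^t$, with $c_{-1}:=0$, satisfy

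$$
c_t+(-1)^t\Lambda(c_{t-1}+c_{t+1})=\mathbf 1_{t=0},\qquad\sum_{t\ge0}c_t^2=1-\gamma^2=:\nu^2 .
$$

Put $\eta=\gamma^T\nu/20$, and let $R$ be the smallest integer with $\gamma^{R+1}\le\eta/4$. Then $R\ge T$.

*Transfer to the Gaussian instance.* Run the algorithm and name the components of $\hat w$. Then continue the procedure as follows. Starting with $u_0=b$, for $t=0,\dots,R$ submit each component of $u_t$ to every arc leaving its vertex. By Lemma 4.2(3), the vector $u_{t+1}:=J^{-1}\hat u_{t+1}$ is then defined. The whole procedure has at most $M=N+2m(R+2)$ steps.

Let $\tilde w=\sum_{t\le R}c_tu_t$. In the model, truncation leaves a residual of norm at most $\Lambda(|c_R|+|c_{R+1}|)\le2\gamma^{R+1}$. Each of the $2m$ arcs adds an error of at most $\Lambda\delta$. Hence

$$
\|\tilde w-w^\sharp\|\le\|(I+\Lambda\Sigma G)\tilde w-b\|\le\eta/2+2m\Lambda\delta .
$$

Choose $D>M$ with $D\ge1024\,m^2\Lambda^2M^3/\eta^2$ and $m\exp(-D/2)\le1/8$. By Markov's inequality, with probability at least $3/4$ the norm bounds hold and $\|\tilde w-w^\sharp\|\le\eta$. By (4.3), $D$ can be taken polynomial as claimed.

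*The error.* By Lemma 4.2(2), $J\hat w$ vanishes on every walk that is not a subsequence of the algorithm's queries. The list of queries is random, but Lemma 4.3(b) holds for every list. For each $t\ge T$, at least half of the squared norm of $\hat u_t$ therefore lies on walks where $J\hat w$ vanishes. Thus

$$
\|\hat w-\tilde w\|^2\ge\frac12\sum_{t=T}^Rc_t^2=\frac{\nu^2}2\big(\gamma^{2T}-\gamma^{2R+2}\big)\ge0.49\,\nu^2\gamma^{2T}.
$$

On the event above, $\|\hat w-w^\sharp\|\ge0.65\,\nu\gamma^T$ and $\|w^\sharp\|\le1.05\,\nu$. Rescaling the linear term by the constant $1/(1.05\nu)$ makes the instance admissible, with squared error at least $\gamma^{2T}/3$. Now (4.3) gives (4.1), and Remark 1 gives the bounds on $N(\varepsilon)$. $\square$

## 5. Non-Separable Case

Theorem 4.1 does not cover (2.2), because the pieces there must map into different spaces. We now use the non-separable function to pass the output of one row on to all rows of its group.

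**Theorem 5.1.** *Let $W=\sum_\ell k_\ell^{3/2}\sqrt{\kappa_\ell}$, and fix integers $N,N'$. There is a random instance of (2.2), with fixed quadratic $g$ and $f_\ell$, such that the following holds. For every algorithm with at most $N$ forward and $N'$ adjoint products, with probability at least $3/4$ the instance is admissible and*

$$
\|\hat y-y^\sharp\|^2\ge\tfrac15\exp\big(-54(N+n)/W\big).
$$

*Consequently, once $W/n$ exceeds an absolute constant, $N(\varepsilon)=\Theta(W\log(1/\varepsilon))$. This is attained by SPDHG sampling whole groups.*

**Remark 2.** For $k_\ell=1$, the theorem shows that the optimal serial sampling of [7] is optimal among all randomized algorithms. For a single group the complexity is $\Theta(n^{3/2}\sqrt\kappa\log(1/\varepsilon))$, which PDHG attains. The dimension of this instance is exponential, unlike that in Theorem 4.1.

**Example 4 (Coordinate descent).** For a single group, the dual of the instance below is

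$$
\min_y\ \varphi(y)+\psi(y),\qquad\varphi(y)=\tfrac12\|A^*y-b\|^2,\quad\psi=f^*.
$$

The function $\varphi$ is $\kappa$-smooth in each of its $n$ blocks, and $\psi$ is known and 1-strongly convex. A block gradient $A_e(A^*y-b)$ costs $n$ adjoint products and one forward product. So when $n\kappa$ is large, every algorithm needs $\Omega(n^{3/2}\sqrt\kappa\log(1/\varepsilon))$ block gradients, however often it evaluates the proximal operator of $\psi$. The accelerated proximal gradient method attains this order.

**Proof of Theorem 5.1.** *One group.* Drop the index $\ell$, put $\Lambda=\sqrt{k\kappa/20}$, and define $\gamma$ as before. Take the Gaussian network with vertices $(t,e)$, where $0\le t\le R$ and $1\le e\le k$, and with $\dim H_{(t,e)}=D^{t+1}$. Join $(t-1,e')$ to $(t,e)$ for all $e,e'$, with entry variance $1/(kD^{t+1})$. Upward arcs have $\alpha_a=k^{-1/2}$, and downward arcs have $\alpha_a=(kD)^{-1/2}$.

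Let $X$ be the sum of all vertex spaces. Let $Z$ be the sum of those with $t\ge1$, and $Z_e\subset Z$ the part with second index $e$. Let $P:X\to Z$ be the orthogonal projection. Let $C_e:X\to Z_e$ be the sum of the upward matrices ending in $Z_e$, and put $C=\sum_eC_e$.

The operator $C_e$ is a direct sum over $t$ of Gaussian matrices of size $D^{t+1}\times kD^t$. By (4.2), $\|C_e\|\le3/\sqrt k$ with probability tending to one as $D\to\infty$.

Define the rows and a fixed isometry $E:Z\to\prod_e(Z_e\times Z)$ by

$$
A_ex=\sqrt2\,\Lambda\big(C_ex,\,-Px/\sqrt k\big),\qquad(Ez)_e=\tfrac1{\sqrt2}\big(z_e,\,z/\sqrt k\big),
$$

where $z_e$ is the component of $z$ in $Z_e$. On the event above, $\|A_e\|^2\le20\Lambda^2/k=\kappa$. Moreover, $E^*A=\Lambda(C-P)$.

Take $f(y)=\frac12\|E^*y\|^2$. Its conjugate equals $\frac12\|y\|^2$ on the range of $E$ and $+\infty$ elsewhere. Take $g(x)=\frac12\|x\|^2-\langle b,x\rangle$ with $b=k^{-1/2}\sum_eb_{(0,e)}$. The saddle point is $(x,Ez)$, where

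$$
x+\Lambda(C-P)^*z=b,\qquad z-\Lambda(C-P)x=0 . \tag{5.1}
$$

This system is again the identity plus a skew-adjoint operator.

*An approximate solution.* Let $\hat u_t$ be the normalized sum of $[0,p]$ over all upward walks $p$ of length $t$ starting in layer 0. The model of $C$ maps $\hat u_t$ to $\hat u_{t+1}$ for $t<R$, and $\hat u_R$ to zero. For $t\ge1$, the model of $C^*$ maps $\hat u_t$ to $\hat u_{t-1}$ plus a vector of norm $D^{-1/2}$.

Simulate a forward product by querying the relevant upward arcs in order of *decreasing* $t$. An adjoint product uses only downward arcs. When the algorithm stops, name the components of $\hat z=E^*\hat y$. Then construct $u_t=J^{-1}\hat u_t$ as in the previous proof, submitting each $u_t$ to all arcs. The number of steps has a bound independent of $D$. Put

$$
\tilde x=(1-\gamma^2)\sum_{t=0}^R\gamma^{2t}u_t,\qquad\tilde z=(1-\gamma^2)\sum_{t=1}^R\gamma^{2t-1}u_t .
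$$

Then $\|(\tilde x,\tilde z)\|^2\le1-\gamma^2$. Using $\Lambda(1-\gamma^2)=\gamma$, substitution into (5.1) leaves a residual of norm at most

$$
\gamma^{2R+2}+O(D^{-1/2}+\delta),
$$

with an implied constant independent of $D$. Taking first $R$ and then $D$ large makes $(\tilde x,E\tilde z)$ arbitrarily close to the saddle point, with probability arbitrarily close to one. These choices do not depend on the algorithm.

*The error in one group.* Suppose the algorithm makes $N_\ell$ forward products in this group, and let $t_\ell=\lfloor6N_\ell/k\rfloor+1$. Because of the decreasing order, an upward walk uses at most one arc from each product. If the walk $(0,e_0),(1,e_1),\dots,(t,e_t)$ is a subsequence of the queried arcs, then $e_1\dots e_t$ is therefore a subsequence of the list of rows applied.

By Lemma 4.3(a), for $t\ge t_\ell$ at least half of the upward walks fail this condition. Lemma 4.2(2) yields

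$$
\|\hat z-\tilde z\|^2\ge\frac{(1-\gamma^2)^2}2\sum_{t=t_\ell}^R\gamma^{4t-2}\ge\frac{1-\gamma^2}4\big(\gamma^{4t_\ell}-\gamma^{4R+4}\big). \tag{5.2}
$$

*All groups.* Take one independent copy for each group, acting on its own factor of the primal space, and apply Lemma 4.2 to the union of the networks. Put $\omega_\ell=k_\ell^{3/2}\sqrt{\kappa_\ell}/W$, and multiply the linear term of copy $\ell$ by $\sqrt{\omega_\ell/(1-\gamma_\ell^2)}$. The combined approximate solution has norm at most one. By (5.2), the squared distance from $\hat y$ to its dual part is at least

$$
\frac14\sum_\ell\omega_\ell\big(\gamma_\ell^{4t_\ell}-\gamma_\ell^{4R+4}\big).
$$

We have $\omega_\ell/\Lambda_\ell=\sqrt{20}\,k_\ell/W$ and $\sum_\ell k_\ell t_\ell\le6N+n$. Jensen's inequality and (4.3) give

$$
\sum_\ell\omega_\ell\gamma_\ell^{4t_\ell}\ge\exp\Big(-2\sum_\ell\frac{\omega_\ell t_\ell}{\Lambda_\ell}\Big)\ge\exp\big(-54(N+n)/W\big).
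$$

Choose $R$ and $D$ large, and shrink the linear term slightly so that $\|w^\sharp\|\le1$. The gap between $1/4$ and $1/5$ absorbs these errors.

Remark 1 gives the lower bound on $N(\varepsilon)$. The upper bound is (3.1) with $K_\ell=k_\ell\kappa_\ell$. $\square$

## 6. General Convex and Semi-Strongly Convex Cases

The same factor $\sqrt k$ is necessary in the other two regimes of [7]. Here we use the original, unscaled norms. Suppose the pieces have norm at most $L$, and $B=\{\|x\|\le R_x\}\times\{\|y\|\le R_y\}$ contains a saddle point. Write

$$
\operatorname{Gap}_B(\hat w)=\sup_{(x,y)\in B}\big[\Psi(\hat x,y)-\Psi(x,\hat y)\big].
$$

**Corollary 6.1.** *For general convex functions, the lower bounds of Theorems 4.1 and 5.1 (with $\kappa_\ell=\kappa$) hold for the task $\mathbb E\operatorname{Gap}_B(\hat w)\le\varepsilon$, with $\sqrt\kappa\log(1/\varepsilon)$ replaced by $LR_xR_y/\varepsilon$. If $f^*$ is $\mu_f$-strongly convex and $R_y=\infty$, they hold with $LR_x/\sqrt{\mu_f\varepsilon}$ in its place.*

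**Proof.** Put $\mu_g=200\varepsilon/R_x^2$. In the first case also put $\mu_f=200\varepsilon/R_y^2$. Rescale an admissible instance with $\kappa=L^2/(\mu_g\mu_f)$ so that it has these strong convexity constants and

$$
\mu_g\|x^\sharp\|^2+\mu_f\|y^\sharp\|^2\le200\varepsilon .
$$

Its saddle point lies in $B$, and strong convexity gives

$$
\operatorname{Gap}_B(\hat w)\ge\tfrac12\big(\mu_g\|\hat x-x^\sharp\|^2+\mu_f\|\hat y-y^\sharp\|^2\big).
$$

An expected gap of at most $\varepsilon$ thus solves the normalized instance to accuracy $1/100$. $\square$

## 7. Conclusions and Future Work

For block matrices and grouped rows, the worst-case benefit of randomization is exhausted by sampling the blocks over which the problem separates. SPDHG already does this. For additive splittings, variance reduction is optimal.

Three questions remain open. We do not know whether the logarithm for general patterns can be removed. For very irregular patterns or unequal norms in (2.1), our upper and lower bounds need not match. Finally, Theorem 5.1 does not exclude faster algorithms for non-separable problems whose cost depends logarithmically on the dimension.

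## Appendix A. Postponed Proofs

**Proof of Lemma 4.2.** Start with $K_v=\mathbb Rb_v$, $Jb_v=[0,v]$ and $Q_a=\{0\}$. We maintain the invariant

$$
JK=\operatorname{span}\{\text{the vectors }[r,v]\text{ used so far}\}\ \oplus\ \bigoplus_aS_aJQ_a . \tag{A.1}
$$

If a named vector $q\in H_v$ is not in $K_v$, adjoin its normalized component orthogonal to $K_v$ and map this component to an unused $[r,v]$.

Suppose $q$ is then submitted to $a$. If $q\in Q_a$, nothing new is learned. Otherwise let $u$ be the normalized component of $q$ orthogonal to $Q_a$. Write $\Pi_V$ for the orthogonal projection onto $V$.

The history determines $G_a$ on $Q_a$ and $G_a^*$ on $Q_{\bar a}$. Conditionally on the history, the compression of $G_a$ to the two orthogonal complements is still a centered Gaussian matrix with independent entries of variance $\sigma_a^2$, independent of the other edges. This follows by induction, since each product reveals one row or column of that compression in an orthonormal basis determined by the past. Hence

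$$
G_au=\Pi_{Q_{\bar a}}G_au+\sigma_a\Pi_{Q_{\bar a}^\perp}\xi,
$$

where $\xi$ is a fresh standard Gaussian vector.

Put $d=\dim H_{a^+}$ and $r=\dim K_{a^+}\le M<d$. The component of $G_au$ orthogonal to $K_{a^+}$ is almost surely nonzero. Let $z$ be its normalization. Adjoin $z$ to $K_{a^+}$, adjoin $u$ to $Q_a$, and set

$$
Jz=S_aJu .
$$

By (A.1), this is a unit vector orthogonal to the previous $JK$. So $J$ remains an isometry and (A.1) is preserved. Property 1 is clear. Property 2 follows by induction, because $S_a$ appends the arc just queried. The inclusion in property 3 is part of (A.1).

It remains to bound the error. Define $\zeta$ by

$$
G_au=\Pi_{Q_{\bar a}}G_au+\alpha_az+\zeta . \tag{A.2}
$$

It is the orthogonal sum of a Gaussian vector in at most $r$ dimensions and the vector $\sigma_a(\chi-\sqrt d)z$, where $\chi^2$ is chi-squared with $d-r$ degrees of freedom. Since $(\chi-\sqrt d)^2\le(\chi^2-d)^2/d$, conditionally on the past we have

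$$
\mathbb E\|\zeta\|^2\le\sigma_a^2\,(r+2+r^2/d)\le4M/D .
$$

Let $\Xi$ be the sum of $\|\zeta\|^2$ over all steps. Then $\mathbb E\,\Xi\le4M^2/D$.

Let $(u_j',z_j',\zeta_j')$ be the corresponding triples from the earlier queries to $\bar a$. The vector $u$ is orthogonal to every earlier version of $Q_a$. Applying (A.2) to those queries gives

$$
\Pi_{Q_{\bar a}}G_au=\sum_j\langle u,G_{\bar a}u_j'\rangle u_j'=\sum_j\langle u,\alpha_{\bar a}z_j'+\zeta_j'\rangle u_j' .
$$

By (A.1), $S_{\bar a}^*Ju=\sum_j\langle u,z_j'\rangle Ju_j'$. Therefore

$$
JG_au-\hat G_aJu=J\Big(\zeta+\sum_j\langle u,\zeta_j'\rangle u_j'\Big),
$$

which has norm at most $\sqrt{2\Xi}$. The vectors $u$ form an orthonormal basis of $Q_a$ with at most $M$ elements. So property 3 holds with $\delta^2=2M\Xi$. $\square$

**Proof of Lemma 4.3.** For (a), a union bound over the positions gives the probability bound

$$
\binom Ntm^{-t}\le\Big(\frac{3N}{mt}\Big)^t\le\frac12 .
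$$

If $\Gamma$ is complete, the first, third, fifth, … edges of the walk are independent and uniform. In that case (b) follows from (a).

For general $\Gamma$, pad the word to $e_1\dots e_N$. We first consider the stationary walk $V_0,V_1,\dots$, with $\pi_v=\deg(v)/(2m)$. Match its edges greedily to the word: put $F_0=0$, and let $F_t$ be the first position after $F_{t-1}$ that carries the $t$-th edge of the walk. If there is none, put $F_t=\infty$. The first $T$ edges form a subsequence exactly when $F_T<\infty$.

*Rounds.* Let $N_v(s)$ be the number of edges at $v$ among $e_1,\dots,e_s$, counted with repetition. Put

$$
\rho_v(s)=\Big\lfloor\frac{N_v(s)}{\lceil\deg(v)/2\rceil}\Big\rfloor .
$$

We call the level sets of $\rho_v$ in $\{0,\dots,N\}$ the rounds of $v$. There are at most $1+2N_v(N)/\deg(v)$ of them. Hence

$$
\sum_v\pi_v\cdot\#\{\text{rounds of }v\}\le1+2N/m . \tag{A.3}
$$

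For a fixed position $s$, let $Z_s$ count the indices $t$ with $F_t\le s$ and $\rho_{V_t}(F_t)=\rho_{V_t}(s)$. At such an index, fewer than half of the edges at $V_t$ occur in the positions $(F_t,s]$. The next edge is uniform given the past, so with conditional probability at least $1/2$ we have $F_{t+1}>s$, and the count stops. Thus $\mathbb P(Z_s>h)\le2^{-h}$ for integers $h\ge0$. A union bound gives

$$
\mathbb E\max_sZ_s\le3+\log_2(N+1)=:\lambda . \tag{A.4}
$$

*Meeting points.* For a stationary walk of length $l$, also match the reversed walk greedily. Let $B_t$ be the position at which it reaches index $t$. Then $F_t$ is nondecreasing and $B_t$ is nonincreasing in $t$. Let $I_l$ be the set of indices $t$ for which $F_t$ and $B_t$ are finite and lie in the same round of $V_t$.

Consider the indices in $I_l$ with $F_t\le B_t$. If there are any, let $t^*$ be the largest and put $s=F_{t^*}$. Each such $t$ satisfies

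$$
F_t\le s\le B_{t^*}\le B_t ,
$$

so it is counted by $Z_s$. The indices with $B_t\le F_t$ are handled in the same way using the reversed walk, which is also stationary. By (A.4), $\mathbb E|I_l|\le2\lambda$.

*Second moment.* For a round $U$ of $v$, put

$$
r(v,U)=\sum_{t=0}^T\mathbb P(V_t=v,\ F_t\in U).
$$

Take a stationary walk of length $t+t'$ and condition on $V_t=v$. By reversibility, its first $t$ steps and its reversed last $t'$ steps are independent stationary walks conditioned to end at $v$. Therefore

$$
\sum_{v,U}\frac{r(v,U)^2}{\pi_v}=\sum_{t,t'=0}^T\mathbb P(t\in I_{t+t'})\le\sum_{l=0}^{2T}\mathbb E|I_l|\le4\lambda(T+1).
$$

The Cauchy–Schwarz inequality and (A.3) now give

$$
(T+1)\,\mathbb P(F_T<\infty)\le\sum_{v,U}r(v,U)\le\sqrt{4\lambda(T+1)(1+2N/m)} .
$$

By the choice of $T$, we get $\mathbb P(F_T<\infty)\le1/4$. The walk in (b) is the stationary walk conditioned to start at a primal vertex, an event of probability $1/2$. This proves (b). $\square$
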